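\documentclass[11pt]{amsart}
\usepackage[left=1.3in, right=1.3in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}
\newtheorem{Lm}{Lemma}[section]
\newtheorem{Prop}[Lm]{Proposition}
\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\R{\mathbb R}
\def\eps{\varepsilon}
\def\al{\alpha}
\def\dt{\delta}
\def\Hb{\overline H}
\def\Vb{\overline V}
\def\la{\langle}
\def\ra{\rangle}

\title[A critical energy for indefinite mechanical systems]{A critical energy for noncontractible periodic orbits of indefinite mechanical systems on $T^*\T^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study mechanical Hamiltonians $K(p)+V(q)$ on $T^*\T^n$ whose kinetic energy is an indefinite quadratic form of arbitrary signature. For almost every $K$ and every $V$ we construct a critical energy $E_*$, an analogue of Ma\~n\'e's critical value. Almost every level above $E_*$ has periodic orbits in all homology classes of positive square, and almost every level below it has periodic orbits in all classes of negative square. With no condition on $K$, we show that for $n\geq3$ every level but at most one has infinitely many periodic orbits, and that every level above $\max V$ has $n$ periodic orbits in each class of positive square. Earlier solutions of this problem of Arnold were confined to Lorentzian signature and to energies outside the range of $V$.
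\end{abstract}
\maketitle

\section{Introduction}
In \cite{X}, Xue found noncontractible periodic orbits for a class of non-convex systems proposed by Arnold in \cite[Section 1.8]{A}. The setting is as follows.

Let $A$ be an invertible, indefinite, real symmetric $n\times n$ matrix, and let $V$ be a smooth function on $\T^n=\R^n/\Z^n$. Put
\begin{equation}\label{EqH}
H(q,p)=K(p)+V(q),\qquad K(p)=\tfrac12\la Ap,p\ra,\qquad L(v)=\tfrac12\la A^{-1}v,v\ra .
\end{equation}
Such Hamiltonians are the normal forms of non-convex nearly integrable systems at multiple resonances. A \emph{periodic orbit in the class} $\al\in H_1(\T^n,\Z)=\Z^n$ is a solution whose lift satisfies $q(t+T)=q(t)+\al$ for some $T>0$, not necessarily the minimal period. We call $\al$ \emph{positive} if $L(\al)>0$ and \emph{negative} if $L(\al)<0$.

\begin{Thm}[\cite{X} for $n=2$, \cite{GX} for $n\geq2$]\label{ThmXue}
Let $K=\frac12(p_1^2-p_2^2-\dots-p_n^2)$. For each positive class $\al$, the energies of the periodic orbits in the class $\al$ are dense in $(\max V,\infty)$.
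\end{Thm}

Two restrictions are built into the proofs. They need a convex cone, which exists only in Lorentzian signature, as pointed out in \cite{GX}. They also need the energy level to lie over that cone, which forces $E>\max V$. Since every level of \eqref{EqH} projects onto the whole torus, $\max V$ need not be the true threshold. This raises the following question:

{\it In arbitrary signature, and at arbitrary energy, which homology classes must contain periodic orbits?}

For positive definite $K$ the Jacobi metric gives orbits in all nonzero classes above Ma\~n\'e's critical value $\max V$. For indefinite $K$ all levels are noncompact, and for $\min V\leq E\leq\max V$ the Jacobi metric $(E-V)L$ degenerates. We replace compactness by a condition on the \emph{drift}
\[\rho(T)=\sup\{|p(t)-p(0)|\ :\ (q,p)\text{ is an orbit of }H,\ 0\leq t\leq T\}.\]
This function is Lipschitz and subadditive. So either $\rho(T)\geq cT$ for some $c>0$ and all $T$, or $\rho(T)=o(T)$ as $T\to\infty$. In the first case the momentum already diffuses at linear speed, which is the fastest possible rate. Our main result deals with the second case.

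\begin{Thm}\label{ThmMain}
Suppose that $\rho(T)=o(T)$. Then there is a number $E_*\in[\min V,\max V]$ such that
\begin{itemize}
\item for almost every $E>E_*$, the level $\{H=E\}$ has a periodic orbit in every positive class;
\item for almost every $E<E_*$, the level $\{H=E\}$ has a periodic orbit in every negative class.
\end{itemize}
The hypothesis holds for every $V$ if
\begin{equation}\label{EqN}
K\text{ is nondegenerate on every rational subspace of }\R^n .
\end{equation}
\end{Thm}

Condition \eqref{EqN} holds for all $A$ outside a countable union of algebraic hypersurfaces. For $n=2$ it says that both null lines are irrational. There is no smallness or genericity assumption on $V$.

Neither half-line can be enlarged in general. Take $K=\frac12(p_1^2-p_2^2)$ and $V=V_1(q_1)+V_2(q_2)$. The two partial energies are conserved, so $\rho$ is bounded. An orbit in the class $(1,0)$ has partial energies $>\max V_1$ and $\geq\min V_2$. An orbit in the class $(0,1)$ has partial energies $\leq \max V_1$ and $<\min V_2$. Hence $E_*=\max V_1+\min V_2$, and each of these two classes is absent on one side of $E_*$.

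The next two results concern individual levels and make no assumption on the drift. Write $\Vb=\int_{\T^n}V\,dq$.

\begin{Thm}\label{ThmAll}
Suppose that $n\geq3$, or that $n=2$ and $L$ has an irrational null line. Then every level $\{H=E\}$ with $E\neq\Vb$ has infinitely many geometrically distinct noncontractible periodic orbits.
\end{Thm}

The exceptional level does occur. If $V=0$ and $L=v_1^2+v_2^2-3v_3^2$, then $\{H=0\}$ has no nonconstant periodic orbit.

\begin{Thm}\label{ThmEvery}
Let $A$ and $V$ be arbitrary. Suppose that $E>\max V$ and $\al$ is positive, or that $E<\min V$ and $\al$ is negative. Then $\{H=E\}$ has at least $n$ geometrically distinct periodic orbits in the class $\al$.
\end{Thm}

By the Maupertuis principle, every pseudo-Riemannian metric on $\T^n$ conformal to a translation invariant one therefore has at least $n$ closed geodesics in each non-null class.

Two questions remain open. We do not know whether ``almost every'' can be dropped from Theorem \ref{ThmMain}. We also say nothing about the levels $\min V\leq E\leq\max V$ when $n=2$, both null lines are rational and the drift is linear. For $K=\frac12(p_1^2-p_2^2)$ this can happen only if $V$ has a nonconstant average along one of the two diagonal directions (Proposition \ref{PropDrift}).

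The idea of Theorem \ref{ThmMain} is to compare the flow, over long times, with that of an integrable Hamiltonian $\Hb(P)$. The image of a horizontal torus at time $T$ has momentum spread at most $\rho(T)$. By Shelukhin's solution of Viterbo's spectral bound conjecture for tori, its generating function is homologically a constant, up to an error $O(\rho(T))$. This produces $\Hb$, although $H$ is neither convex nor coercive. The function $\Hb$ is saddle shaped, and $E_*$ is its saddle value. For $E>E_*$ the free period action gains $(E-E_*)T$ along the descending directions of the saddle. This gain dominates the error and bounds a minimax value uniformly in the allowed range of periods.

We now discuss earlier work and the origin of the tools. The Floer theoretic approach behind Theorem \ref{ThmXue} comes from \cite{BPS}. In the Lorentzian case, existence on every level above $\max V$ follows from Tipler's theorem on closed timelike geodesics \cite{T}. This observation is due to Suhr and is recorded in \cite{GX}; see also \cite{Su}. It rests on maximizing length, which is not possible in other signatures. General compact Lorentzian manifolds need not have closed geodesics \cite{ABZ}. Orbits of prescribed \emph{period} are given by the method of Conley and Zehnder \cite{CZ}, which does not control their energy. For the convex theory of critical values see \cite{CIPP}.

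Symplectic homogenization is due to Viterbo \cite{V2}, and our definition of $\Hb$ follows \cite{MVZ}. The spectral estimates we use are those of \cite{Sh,KS}. Passing from fiberwise to global spectral bounds is in the spirit of \cite{V3}. We also use Chaperon's broken geodesics \cite{C} and Struwe's monotonicity argument \cite{St}. That nondegeneracy on resonant subspaces prevents fast drift is the principle behind Nekhoroshev's steepness \cite{N}.

Section \ref{sctGF} sets up a finite dimensional variational problem. In Section \ref{sctHom} we estimate the drift and construct $\Hb$ and $E_*$. Theorem \ref{ThmMain} is proved in Section \ref{sctProof}, and Theorems \ref{ThmAll} and \ref{ThmEvery} in Section \ref{sctProofs}.

\section{Generating functions}\label{sctGF}
All homology has $\Z_2$ coefficients. The equations of motion are $\dot q=Ap$, $\dot p=-\nabla V$. We denote the energy $L(\dot q)+V(q)$ of an orbit by $e$. The substitution
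\begin{equation}\label{EqSym}
(A,V,E)\mapsto(-A,-V,-E)
\end{equation}
preserves the curves $q(t)$ and exchanges positive and negative classes.

If an orbit segment has duration $T$ and displacement $v$, then $w=\dot q-v/T$ has mean zero. Therefore
\begin{equation}\label{EqEnergy}
e=\frac{L(v)}{T^2}+\frac1T\int_0^T\big(L(w)+V(q)\big)\,dt,\qquad |w|\leq CT,
\end{equation}
where $C$ depends only on $A$ and $V$.

\subsection{Broken orbits}
The Hessian of $V$ is bounded. By the contraction principle there is $h_0>0$ such that for $0<h\leq h_0$ and all $q,v\in\R^n$, a unique orbit $\gamma$ goes from $q$ to $q+v$ in time $h$. It depends smoothly on $(q,v,h)$. Its action is
\[\int_0^h\big(L(\dot\gamma)-V(\gamma)\big)\,dt=\frac{L(v)}h+r(q,v,h),\qquad r=\int_0^h\big(L(w)-V(\gamma)\big)\,dt .\]
The first variation formula gives
\[\partial_qr=p(h)-p(0),\qquad \partial_vr=A^{-1}w(h),\qquad \partial_hr=L(v)/h^2-e .\]
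These derivatives are bounded, by \eqref{EqEnergy}.

Fix an interval $I=[T_0,T_1]\subset(0,\infty)$ and an integer $N\geq T_1/h_0$. For $T\in I$ put $h=T/N$. Let $F=\T^n\times(\R^n)^N$. Given $(q,\xi)\in F$ and $P\in\R^n$, set
\[v_i=hAP+\xi_i,\qquad q_0=q,\qquad q_i=q_{i-1}+v_i ,\]
and define
\begin{equation}\label{EqS}
S_{P,T}(q,\xi)=\sum_{i=1}^N\Big(\frac{L(v_i)}h+r(q_{i-1},v_i,h)-\la P,v_i\ra\Big)=\frac{Q(\xi)}h-TK(P)+R .
\end{equation}
Here $Q(\xi)=\sum L(\xi_i)$ and $R=\sum r(q_{i-1},v_i,h)$. The function $R$ has bounded derivatives in $(q,\xi,P)$, and $\partial_TR$ is bounded when $P$ is bounded. Moreover
\begin{equation}\label{EqR}
-\max V-Ch^2\leq R/T\leq-\min V+Ch^2 .
\end{equation}
We decrease $h_0$ so that $|R|\leq MT$, where $M=\max|V|+1$.

The equation $\partial_\xi S=0$ says that the broken orbit through $q_0,\dots,q_N$ is a true orbit with $p(T)=P$. At such a point,
\begin{equation}\label{EqDS}
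\partial_qS=P-p(0),\qquad \partial_PS=-(q_N-q_0),\qquad \partial_TS=-e .
\end{equation}

\subsection{The free period action}
Fix a class $\al\neq0$. On $X=F\times\R^n\times I$ define
\begin{equation}\label{EqG}
G_E=S_{P,T}+\la P,\al\ra+ET=\frac{Q(\xi)}h-TK(\zeta)+\frac{L(\al)}T+ET+R,
\end{equation}
where $\zeta=P-A^{-1}\al/T$. By \eqref{EqDS}, the critical points of $G_E$ for fixed $T$ are the $T$-periodic orbits in the class $\al$. At these points
\begin{equation}\label{EqCrit}
\partial_TG_E=E-e,\qquad G_E=\int_0^T(e+E-2V)\,dt .
\end{equation}
So the critical points of $G_E$ are the periodic orbits in the class $\al$ with energy $E$ and period in $I$. Each such orbit gives an embedded circle of critical points, formed by its time shifts.

\subsection{Minimax values}\label{ssctMinimax}
Let $\Pi^+$ and $\Pi^-$ be the positive and negative spectral subspaces of $A$. Split $z=(\xi,\zeta)$ as $(z^+,z^-)$ along the positive and negative spectral subspaces of the form $Q(\xi)/h-TK(\zeta)$. This splitting does not depend on $T$.

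Fix $\tau\in I$. Let $D'$ be a ball about $0$ in the negative subspace of $Q$, and let $D''$ be a ball about $0$ in $\Pi^+$. Put
\[D=\{\xi\in D',\ \zeta\in D'',\ T=\tau\},\qquad Y=\T^n\times\partial D .\]
By \eqref{EqG}, the function $G_E$ has a lower bound $b_-$ on $\{z^-=0\}$, and
\[G_E\leq b_+:=L(\al)/\tau+(E+M)\tau\quad\text{on }\T^n\times D .\]
We take the balls so large that $G_E<b_--1$ on $Y$. This can be done uniformly for $E$ in a compact interval.

For $0\neq u\in H_*(\T^n)$ define
\[c(u,E)=\inf_\sigma\max_\sigma G_E,\]
where $\sigma$ runs over the relative cycles representing $u\times[D]\in H_*(X,Y)$. The map $(q,z^-)$ sends this class to a nonzero class relative to $\{z^-\neq0\}$. Hence every $\sigma$ meets $\{z^-=0\}$, and
\[b_-\leq c(u,E)\leq b_+ .\]

Call a point of $X$ \emph{stationary} if no tangent vector that does not point out of $X$ decreases $G_E$ to first order. By \eqref{EqCrit}, a stationary point is a periodic orbit in the class $\al$ of one of three kinds:
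\begin{equation}\label{EqStat}
e=E;\qquad T=T_0\text{ and }e<E;\qquad T=T_1\text{ and }e>E .
\end{equation}

\begin{Lm}\label{LmDeform}
Let $c\geq b_-$, and let $\Sigma\subset X$ be a closed set containing no stationary point of level $c$. Then there are $\eta>0$ and a bounded smooth vector field $W$ on $X$, vanishing on $Y$ and nowhere pointing outward, such that $dG_E(W)\leq0$ everywhere and $dG_E(W)\leq-1$ on $\Sigma\cap\{|G_E-c|\leq\eta\}$.
\end{Lm}
\begin{proof}
Since $R$ has bounded derivative in $z$, the field $(-z^+,z^-)/|z|$ decreases $G_E$ at rate at least $1$ outside a compact set. So the set of stationary points is compact, and it misses $\Sigma\cap\{|G_E-c|\leq\eta\}$ for some $\eta<1$. Near each remaining point of the latter set there is a locally constant field, not pointing outward, with $dG_E\leq-1$. We patch these fields together, and cut off, using a partition of unity.
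\end{proof}

\begin{Prop}\label{PropLS}
Suppose that the periodic orbits in the class $\al$ with $G_E\leq b_+$ satisfy $e>E$ when $T=T_0$, and $e<E$ when $T=T_1$. Then $\{H=E\}$ has at least $n$ geometrically distinct periodic orbits in the class $\al$.
\end{Prop}
\begin{proof}
By \eqref{EqStat}, every stationary point of level at most $b_+$ is an interior critical point. Lemma \ref{LmDeform} with $\Sigma=X$ shows that each $c(u,E)$ is a critical value.

We may assume that there are finitely many orbits. The critical set is then a finite disjoint union of circles, whose projections to $\T^n$ have classes proportional to $\al$. Let $\ell_1,\dots,\ell_{n-1}\in H^1(\T^n)$ be the reductions mod $2$ of a basis of $\al^\perp\cap\Z^n$. They vanish on a neighborhood $U$ of the critical set, and their product is nonzero. Put $u_0=[\T^n]$ and $u_i=\ell_i\cap u_{i-1}$.

Apply Lemma \ref{LmDeform} with $c=c(u_{i-1},E)$ and with $\Sigma$ the complement of a smaller neighborhood of the critical set. The flow pushes an almost optimal cycle into $\{G_E<c\}\cup U$. Its cap product with $\ell_i$ is then represented in $\{G_E<c\}$, so $c(u_i,E)<c(u_{i-1},E)$. This gives $n$ critical values. An orbit in the class $\al\neq0$ determines its period $T$ and its critical value, so we get $n$ distinct orbits.
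\end{proof}

\section{Construction of the effective Hamiltonian}\label{sctHom}
In this section we prove the last assertion of Theorem \ref{ThmMain} and define $E_*$.

\subsection{Sublinear drift}
Write $V=\sum_kV_ke^{2\pi i\la k,q\ra}$.

\begin{Prop}\label{PropDrift}
Suppose that for each rational subspace $\Lambda\subset\R^n$, either $K|_\Lambda$ is nondegenerate or $V_k=0$ for all nonzero $k\in\Lambda\cap\Z^n$. Then $\rho(T)=o(T)$.
\end{Prop}
\begin{proof}
We compactify the phase space so as to record which resonances survive at infinity. For $k\in\Z^n$ put $y_k=\la k,Ap\ra$. Let $\Omega$ be the closure of the image of $T^*\T^n$ under the map $(q,(y_k)_k)$ into the compact metrizable space $\T^n\times[-\infty,\infty]^{\Z^n}$. For $x\in\Omega$, the vectors $k$ with $y_k(x)$ finite are the integer points of a rational subspace $\Lambda(x)$. So $\Omega$ is the disjoint union of countably many Borel sets $\Omega_\Lambda=\{\Lambda(x)=\Lambda\}$.

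If the conclusion fails, there are orbits and times $t_j\to\infty$ with $|p_j(t_j)-p_j(0)|\geq ct_j$ for some $c>0$. Let $\nu$ be a weak limit on $\Omega$ of the time averages over these segments. Then $\int\nabla V\,d\nu\neq0$. We will get a contradiction by showing that every
\[d_\Lambda=\int_{\Omega_\Lambda}\nabla V\,d\nu\]
vanishes. We use the fact that, for a bounded smooth function $g$, the time averages of $\dot g$ tend to zero.

Fix $\Lambda$, choose a basis $k_1,\dots,k_m$ of it in $\Z^n$, and put $y=(y_{k_1},\dots,y_{k_m})$. Let $\chi\in C_c^\infty(\R^m)$ equal $1$ near $0$. The functions $\chi(y/\lambda)$ are continuous on $\Omega$. As $\lambda\to\infty$ they converge pointwise to the indicator function of $\{\Lambda(x)\supset\Lambda\}$.

First let $k\in\Lambda\cap\Z^n$, so that $y_k$ is a linear function of $y$. For $g=y_k\chi(y/\lambda)$ we have
\[\dot g=-\la k,A\nabla V\ra\,\chi(y/\lambda)+\frac{y_k}\lambda\,\la\nabla\chi(y/\lambda),\dot y\ra .\]
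This function is continuous on $\Omega$, so its $\nu$-integral is zero. The second term is bounded uniformly in $\lambda$ and tends to zero pointwise. Hence
\begin{equation}\label{EqRes}
\sum_{\Lambda'\supset\Lambda}\la k,Ad_{\Lambda'}\ra=0 .
\end{equation}

Next let $k\in\Z^n\setminus\Lambda$. Take a smooth function $\psi$ that vanishes near $0$ and equals $1$ outside $[-1,1]$. For
\[g=e^{2\pi i\la k,q\ra}\,\chi(y/\lambda)\,\frac{\psi(y_k/\lambda)}{2\pi i\,y_k}\]
we have $\dot g=e^{2\pi i\la k,q\ra}\chi(y/\lambda)\psi(y_k/\lambda)+O(\lambda^{-2})$. We average in time and then let $\lambda\to\infty$. This gives
\begin{equation}\label{EqNonres}
\sum_{\Lambda'\supset\Lambda,\ k\notin\Lambda'}\ \int_{\Omega_{\Lambda'}}e^{2\pi i\la k,q\ra}\,d\nu=0 .
\end{equation}

By downward induction on $\dim\Lambda$, the term $\Lambda'=\Lambda$ vanishes by itself in both \eqref{EqRes} and \eqref{EqNonres}. By \eqref{EqNonres}, only the harmonics $k\in\Lambda$ contribute to $d_\Lambda$. Thus $d_\Lambda\in\Lambda$, and $d_\Lambda=0$ if $V$ has no nonzero harmonic in $\Lambda$. By \eqref{EqRes}, the vector $d_\Lambda$ lies in the kernel of $K|_\Lambda$. So $d_\Lambda=0$ in either case.
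\end{proof}

\subsection{Spectral invariants}
Put $H_P(q,p)=H(q,P-p)$. The map $(q,p)\mapsto(q,P-p)$ conjugates the backward flow of $H$ to the forward flow of $H_P$. By \eqref{EqS} and \eqref{EqDS}, the function $S_{P,T}$ is a generating function, quadratic at infinity, for the image of the zero section under the time $T$ map of $H_P$. It is normalized so that its critical values are the actions $\int(p\,dq-H_P\,dt)$ of the corresponding chords. This Lagrangian lies in $\{|p|\leq\rho(T)\}$. On any bounded time interval we can cut off $H_P$ at large $|p|$ without changing it.

Let $F^{-\infty}$ denote a sublevel set below all critical values. Let $c_-\leq c_+$ be the minimax values of the lowest and highest classes of $H_*(F,F^{-\infty})\cong H_*(\T^n)$, where the isomorphism shifts degrees. We cite the following facts.

\begin{Thm}[\cite{V1,MVZ,Sh,KS}]\label{ThmCite}
Let $\phi^t$ be an autonomous compactly supported Hamiltonian flow on $T^*\T^n$. Let $S_T$ be a generating function, quadratic at infinity and normalized by the action, for the image $\mathcal L_T$ of the zero section under $\phi^T$.
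\begin{enumerate}
\item The numbers $c_\pm(T)=c_\pm(S_T)$ do not depend on the choice of $S_T$. The function $c_+$ is subadditive, $c_-$ is superadditive, and $c_\pm(-S_T)=-c_\mp(S_T)$.
\item There is a constant $C_n$ such that $c_+(T)-c_-(T)\leq C_n\varrho$ whenever $\mathcal L_T\subset\{|p|\leq\varrho\}$.
\item If $a\leq c_-(T)$ and $a'>a+c_+(T)-c_-(T)$, then the map
\[H_*(\{S_T<a\},F^{-\infty})\to H_*(\{S_T<a'\},F^{-\infty})\]
is zero.
\end{enumerate}
\end{Thm}

Part (1) is in \cite{V1} and \cite[Section 2]{MVZ}. Part (2) is the main theorem of \cite{Sh} for $\T^n$, after rescaling the fibers. Part (3) follows from the bound of the boundary depth by the spectral norm in \cite{KS}, since every class born below $c_-$ eventually dies. The last two references use filtered Floer homology, which agrees with generating function homology by \cite{MO}.

\subsection{The critical energy}\label{ssctCritical}
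In the rest of this section and in the next one we assume $\rho(T)=o(T)$. Put
\[\beta(T)=C_n\rho(T)+1=o(T),\]
and write $c_\pm(P,T)=c_\pm(S_{P,T})$. By \eqref{EqS} we have $|c_\pm+TK(P)|\leq MT$. Fekete's lemma shows that, as $T\to\infty$, the ratio $c_+/T$ converges to its infimum and $c_-/T$ converges to its supremum. The two limits agree by Theorem \ref{ThmCite}(2). We denote the common limit by $-\Hb(P)$. Then
\begin{equation}\label{EqHom}
c_-(P,T)\leq-T\Hb(P)\leq c_+(P,T)\leq c_-(P,T)+\beta(T)-1 .
\end{equation}

\begin{Lm}\label{LmHbar}
The function $\Hb-K$ is uniformly continuous on $\R^n$ and takes values in $[\min V,\max V]$.
\end{Lm}
\begin{proof}
The bounds follow from \eqref{EqR}, because $c_\pm$ do not depend on $N$. For fixed $T$ the function $c_+(P,T)+TK(P)$ is Lipschitz in $P$, since $R$ is. By \eqref{EqHom}, these functions divided by $T$ converge uniformly to $K-\Hb$.
\end{proof}

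Let $\mathcal C^\pm$ be the set of locally finite cycles obtained from the subspace $\Pi^\pm$ by replacing a ball with a compact chain having the same boundary. We define
\begin{equation}\label{EqEstar}
E_*=\inf_{\Gamma\in\mathcal C^-}\max_\Gamma\Hb=\sup_{\Gamma\in\mathcal C^+}\min_\Gamma\Hb .
\end{equation}
For a smooth function whose difference from $K$ is bounded and has bounded gradient, the second equality is the duality of minimax values \cite{V1}, with a point as base. By Lemma \ref{LmHbar}, $\Hb$ is a uniform limit of such functions, so the equality holds for $\Hb$. Taking $\Gamma=\Pi^\pm$ gives $E_*\in[\min V,\max V]$.

The substitution \eqref{EqSym} replaces $S_{P,T}$ by $-S_{-P,T}$, hence $\Hb(P)$ by $-\Hb(-P)$, and hence $E_*$ by $-E_*$.

\section{Proof of Theorem \ref{ThmMain}}\label{sctProof}
By the symmetry just noted, it is enough to treat positive classes. There are countably many of them. So we fix a positive class $\al$ and an interval $J=[E_*+2\eps,E']$ with $\eps>0$, and show that almost every $E\in J$ is the energy of an orbit in the class $\al$.

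By \eqref{EqEnergy}, we can fix $T_0\in(0,1)$ such that
\begin{equation}\label{EqShort}
\text{every $T_0$-periodic orbit in the class $\al$ has energy }e>E' .
\end{equation}
For an integer $k\geq1$ we apply Section \ref{ssctMinimax} with $I=[T_0,k+4]$ and $\tau=1$. Put $m_k(E)=c([\mathrm{pt}],E)$, using the same balls $D',D''$ for all $E\in J$. The function $m_k$ is nondecreasing, and its upper bound $b_+$ does not depend on $k$. The main point is to find a lower bound independent of $k$. The proof has four steps.

{\bf Step 1.} {\it A barrier for the integrable model.}

Choose $\Gamma\in\mathcal C^-$ on which $\Hb\leq E_*+\eps$. For $E\in J$ put
\[f(P,T)=\la P,\al\ra+T\big(E-\Hb(P)\big)-(n+3)\beta(T).\]
For $P\in\Gamma$ and $T\geq T_0$ we have
\[f\geq\Big[\la P,\al\ra+T_0\big(E_*+\eps-\Hb(P)\big)\Big]+\Big[\eps T-(n+3)\beta(T)\Big].\]
The first bracket is bounded below because $-\Hb$ grows quadratically along $\Pi^-$. The second is bounded below because $\beta(T)=o(T)$. So there is a constant $C_0$, independent of $k$ and of $E\in J$, such that
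\begin{equation}\label{EqBarrier}
f\geq-C_0\quad\text{on }\Gamma\times[T_0,\infty).
\end{equation}

{\bf Step 2.} {\it Vanishing in families.}

For $b=(P,T)$ and $j=0,\dots,n+2$ put
\[a_j(b)=-T\Hb(P)-(n+2-j)\beta(T).\]
The function $S_b+T\Hb(P)-Q/h$ is bounded on $X$. So there is $\kappa>0$ such that the open set $F^-=\{Q<-\kappa\}$ lies in $\{S_b<a_0(b)-1\}$ for all $b\in\R^n\times I$. The sets $\{Q<-\kappa'\}$, $\kappa'>0$, are homotopy equivalent by inclusion, and they are interleaved with the very negative sublevel sets of $S_b$. Hence $F^-$ can be used in place of $F^{-\infty}$ in Theorem \ref{ThmCite}(3).

\begin{Lm}\label{LmFamily}
Let $B$ be the product of $I$ with a cube in $\R^n$, triangulated finely enough. Let $B_0$ be any subcomplex, and put $Z^-=(B_0\times F)\cup(B\times F^-)$. Then the inclusion
\[Z^-\cup\{(b,x)\in B\times F\ :\ S_b(x)<a_0(b)-1\}\ \subset\ B\times F\]
induces the zero map on homology relative to $Z^-$.
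\end{Lm}
\begin{proof}
For a closed simplex $\Delta$ define the open set
\[U_{\Delta,j}=\{x\in F\ :\ S_b(x)<a_j(b)\text{ for all }b\in\Delta\}\supset F^- .\]
By \eqref{EqS}, the function $h\,(S_b(x)-a_j(b))$ is continuous in $b\in B$, uniformly in $x\in F$. So for a fine triangulation and all $b\in\Delta$,
\begin{equation}\label{EqSandwich}
\{S_b<a_j(b)-\tfrac12\}\subset U_{\Delta,j}\subset\{S_b<a_j(b)\}.
\end{equation}
Thus the inclusion $U_{\Delta,j}\subset U_{\Delta,j+1}$ factors through
\[\{S_b<a_j(b)\}\subset\{S_b<a_j(b)+\beta(T)-\tfrac12\}.\]
For $j\leq n+1$ we have $a_j(b)\leq c_-(b)$ by \eqref{EqHom}. Theorem \ref{ThmCite}(3) then shows that
\begin{equation}\label{EqZero}
H_*(U_{\Delta,j},F^-)\to H_*(U_{\Delta,j+1},F^-)\quad\text{is zero.}
\end{equation}

Let $Z_j^d$ be the union of $Z^-$ and the sets $\Delta\times U_{\Delta,j}$ with $\dim\Delta\leq d$, and put $Z_j^{-1}=Z^-$. The sets $U_{\Delta,j}$ grow on passing to a face, so a collar of $\partial\Delta$ can be pushed into $\partial\Delta$ inside $Z_j^d$. Excision and the K\"unneth formula give
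\[H_*(Z_j^d,Z_j^{d-1})=\bigoplus_{\dim\Delta=d,\ \Delta\not\subset B_0}H_*(\Delta,\partial\Delta)\otimes H_*(U_{\Delta,j},F^-).\]
By \eqref{EqZero} and the exact sequence of a triple, the image of $H_*(Z_j^d,Z^-)$ in $H_*(Z_{j+1}^d,Z^-)$ comes from $H_*(Z_{j+1}^{d-1},Z^-)$.

We have $\dim B=n+1$, and by \eqref{EqSandwich} the set in the statement lies in $Z_0^{n+1}$. After $n+2$ steps, each of its classes comes from $H_*(Z_{n+2}^{-1},Z^-)=0$.
\end{proof}

{\bf Step 3.} {\it If the balls $D',D''$ are large enough, then $m_k(E)\geq-C_0-2$ for all $E\in J$.}

We regard $D''$ as the disc $(A^{-1}\al+D'')\times\{1\}$ in $\R^n\times I$. Take $D'$ so large that $Q<-\kappa$ on $\partial D'$. Take $D''$ so large that $\partial D''$ has linking number $1$ with $\Gamma$, and that $f\leq-C_0-2$ on $\partial D''$ for all $E\in J$.

Suppose that $G_E<-C_0-2$ on a cycle $\sigma$ representing $[\mathrm{pt}]\times[D]$. Choose $B$ as in Lemma \ref{LmFamily}, containing $D''$ and the projection of $\sigma$. Triangulate it so finely that, in addition, $f$ varies by less than $1$ on each simplex. Let $B_0$ be the union of the closed simplices meeting $\{f\leq-C_0-2\}$. Then $\partial D''\subset B_0$, so $Y\subset Z^-$. By \eqref{EqBarrier}, $B_0$ is disjoint from $\Gamma\times I$.

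At a point of $\sigma$ that does not lie over $B_0$ we have $G_E<f$. This means that
\[S_b<-T\Hb(P)-(n+3)\beta(T)\leq a_0(b)-1 .\]
By Lemma \ref{LmFamily}, the class of $\sigma$ in $H_*(B\times F,Z^-)$ is zero.

On the other hand, this class is the cross product of $[D'']\in H_*(B,B_0)$ and $[\mathrm{pt}\times D']\in H_*(F,F^-)$. The second factor is nonzero because $D'$ is a negative disc of $Q$. The first is nonzero because $\partial D''$ links $\Gamma$ and so does not bound in $B_0$. This contradiction completes Step 3.

{\bf Step 4.} {\it Almost every energy.}

By Step 3, the total increase of $m_k$ on $J$ is at most a constant $C_1$ independent of $k$. So $m_k'(E)$ exists and is less than $k$ for all interior points $E\in J$ outside a set of measure at most $C_1/k$. Fix such an $E$, and put $m=m_k(E)$ and $\Sigma=\{T\leq k+3\}$.

Suppose that $G_E$ has no critical point in $\Sigma$. By \eqref{EqStat} and \eqref{EqShort}, $\Sigma$ contains no stationary point. Let $W$ and $\eta$ be given by Lemma \ref{LmDeform} with $c=m$. For every small $\dt>0$ there is an admissible cycle $\sigma$ on which $G_{E+\dt}\leq m+(k+1)\dt$. Since $G_{E+\dt}=G_E+\dt T$, we get
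\[G_E\leq m+(k+1-T)\dt\quad\text{on }\sigma .\]
In particular, the points of $\sigma$ with $G_E>m-\dt$ have $T<k+2$.

We flow $\sigma$ along $W$ for time $(k+2)\dt$. If $\dt$ is small, these points stay in $\Sigma$, because $W$ is bounded. They also stay in $\{|G_E-m|\leq\eta\}$ until they reach the level $m-\dt$, and until then $G_E$ decreases at rate at least $1$. So the deformed cycle lies in $\{G_E\leq m-\dt\}$. This contradicts the definition of $m$.

Thus every $E\in J$ outside a set of measure at most $C_1/k$ is the energy of an orbit in the class $\al$ with period at most $k+3$. We let $k\to\infty$. Together with Proposition \ref{PropDrift}, this proves Theorem \ref{ThmMain}. \qed

\section{Proof of Theorems \ref{ThmAll} and \ref{ThmEvery}}\label{sctProofs}
Both results follow from Proposition \ref{PropLS}. By \eqref{EqSym}, we only need to consider $E>\Vb$ in the first and $E>\max V$ in the second.

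\subsection{All levels but one}
In this section we prove Theorem \ref{ThmAll}. We use long classes close to an irrational null direction, along which the potential averages out.

\begin{Lm}\label{LmAverage}
Under the assumption of Theorem \ref{ThmAll}, there are positive classes $\al_j$ whose directions converge to an irrational direction and which have the following property. For each $C_2>0$, the periodic orbits in the class $\al_j$ with period $T\leq C_2\sqrt{L(\al_j)}$ satisfy, uniformly as $j\to\infty$,
\[e=L(\al_j)/T^2+\Vb+o(1).\]
\end{Lm}
\begin{proof}
First let $n\geq3$. In a suitable real basis, $L(v)=v_1v_n+L'(v_2,\dots,v_{n-1})$ with $L'$ nondegenerate. The vectors $\omega(y)=(1,y,-L'(y))$, $y\in[0,1]^{n-2}$, are null, and their components are linearly independent polynomials in $y$. So for $k\in\Z^n\setminus\{0\}$ the polynomial $\la k,\omega(y)\ra$ has degree at most two and norm bounded below. The set where its modulus is at most $|k|^{-2n-2}$ therefore has measure $O(|k|^{-n-1})$. By the Borel--Cantelli lemma there is a Diophantine null vector $\omega$. Fourier series then give a smooth function $\chi$ on $\T^n$ with
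\[\la\omega,\nabla\chi\ra=V-\Vb .\]

Choose $a$ with $\la A^{-1}\omega,a\ra=1$. By Kronecker's theorem there are integer vectors $\al_j=t_j\omega+\eps_j$ with $\eps_j$ as close to $a/j$ as we wish and $t_j$ as large as we wish. Since
\[L(\al_j)=t_j\la A^{-1}\omega,\eps_j\ra+L(\eps_j),\]
we can arrange that $t_j\to\infty$, $\eps_j\to0$ and $0<L(\al_j)=o(t_j)$. The periods under consideration then satisfy $T^2=o(t_j)$.

Along such an orbit write $\dot q=(t_j/T)\,\omega+\eps_j/T+w$, and put $\|w\|=\sup|w|$. We have
\begin{align*}
\frac{d}{dt}\nabla\chi(q)&=\frac{t_j}T\,\nabla V+\nabla^2\chi\,\Big(\frac{\eps_j}T+w\Big),\\
\frac d{dt}\chi(q)&=\frac{t_j}T\,(V-\Vb)+\Big\la\nabla\chi,\frac{\eps_j}T+w\Big\ra .
\end{align*}
Integrate the first identity over subintervals of $[0,T]$. Since $\dot w=-A\nabla V$ and $w$ has mean zero, we obtain
\[\|w\|\leq C\,\frac T{t_j}\,\big(1+T\|w\|\big).\]
Hence $\|w\|\to0$. Integrating the second identity over a period gives
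\[\Big|\frac1T\int_0^T(V-\Vb)\,dt\Big|\leq\frac C{t_j}\big(|\eps_j|+T\|w\|\big)\to0 .\]
The claim now follows from \eqref{EqEnergy}.

Next let $n=2$, and let $\omega$ be an irrational null vector. The convergents of its slope give $\al_j=t_j\omega+\eps_j$, where $\eps_j=O(1/t_j)$ lies on the other null line and alternates in sign. After keeping every second term, $L(\al_j)$ is positive and bounded, so the periods $T$ are bounded. Given $\eta>0$, we replace $V$ in the equation for $\chi$ by a trigonometric polynomial with the same mean that is $\eta$-close to $V$ in $C^1$. The equation is then solvable. Since $T$ is bounded, the two estimates acquire only an additional term $C'\eta$, with $C'$ independent of $\eta$ and $j$. We let $j\to\infty$ and then $\eta\to0$.
\end{proof}

Now let $\dt=E-\Vb>0$, and take
\[T_0=\sqrt{L(\al_j)/(2\dt)},\qquad T_1=\sqrt{2L(\al_j)/\dt}.\]
By Lemma \ref{LmAverage}, the orbits in the class $\al_j$ have energy $E+\dt+o(1)$ when $T=T_0$, and $E-\dt/2+o(1)$ when $T=T_1$. For large $j$, Proposition \ref{PropLS} gives orbits of energy $E$ in the class $\al_j$. The classes $\al_j$ lie on infinitely many different lines, so infinitely many of these orbits are geometrically distinct. \qed

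\subsection{Levels outside the range of the potential}
In this section we prove Theorem \ref{ThmEvery}. Let $E>\max V$ and $L(\al)>0$. Take $\tau=1$, so that $b_+$ does not depend on $I$. By \eqref{EqEnergy}, if $T_0$ is small, then every $T_0$-periodic orbit in the class $\al$ has $e>E$. By \eqref{EqCrit}, a $T_1$-periodic orbit with $G_E\leq b_+$ satisfies
\[e\leq 2\max V-E+b_+/T_1 .\]
The right side is less than $E$ when $T_1$ is large. Proposition \ref{PropLS} gives the $n$ orbits. \qed

\begin{thebibliography}{CIPP}
\bibitem[ABZ]{ABZ} S. Allout, A. Belkacem, A. Zeghib, \emph{On closed geodesics in Lorentz manifolds}, arXiv:2307.16810.
\bibitem[A]{A} V. I. Arnold, \emph{Mathematical problems in classical physics}, in: Trends and Perspectives in Applied Mathematics, Springer, 1994.
\bibitem[BPS]{BPS} P. Biran, L. Polterovich, D. Salamon, \emph{Propagation in Hamiltonian dynamics and relative symplectic homology}, Duke Math. J. 119 (2003).
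\bibitem[C]{C} M. Chaperon, \emph{Une id\'ee du type ``g\'eod\'esiques bris\'ees'' pour les syst\`emes hamiltoniens}, C. R. Acad. Sci. Paris 298 (1984).
\bibitem[CZ]{CZ} C. Conley, E. Zehnder, \emph{The Birkhoff--Lewis fixed point theorem and a conjecture of V. I. Arnold}, Invent. Math. 73 (1983).
\bibitem[CIPP]{CIPP} G. Contreras, R. Iturriaga, G. P. Paternain, M. Paternain, \emph{The Palais--Smale condition and Ma\~n\'e's critical values}, Ann. Henri Poincar\'e 1 (2000).
\bibitem[GX]{GX} W. Gong, J. Xue, \emph{Floer homology in the cotangent bundle of a closed Finsler manifold and noncontractible periodic orbits}, arXiv:1902.00912.
\bibitem[KS]{KS} A. Kislev, E. Shelukhin, \emph{Bounds on spectral norms and barcodes}, Geom. Topol. 25 (2021); arXiv:1810.09865.
\bibitem[MO]{MO} D. Milinkovi\'c, Y.-G. Oh, \emph{Floer homology as the stable Morse homology}, J. Korean Math. Soc. 34 (1997).
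\bibitem[MVZ]{MVZ} A. Monzner, N. Vichery, F. Zapolsky, \emph{Partial quasi-morphisms and quasi-states on cotangent bundles, and symplectic homogenization}, J. Mod. Dyn. 6 (2012); arXiv:1111.0287.
\bibitem[N]{N} N. N. Nekhoroshev, \emph{An exponential estimate of the time of stability of nearly integrable Hamiltonian systems}, Russian Math. Surveys 32 (1977).
\bibitem[Sh]{Sh} E. Shelukhin, \emph{Symplectic cohomology and a conjecture of Viterbo}, Geom. Funct. Anal. 32 (2022); arXiv:1904.06798.
\bibitem[St]{St} M. Struwe, \emph{Existence of periodic solutions of Hamiltonian systems on almost every energy surface}, Bol. Soc. Brasil. Mat. 20 (1990).
\bibitem[Su]{Su} S. Suhr, \emph{Homologically maximizing geodesics in conformally flat tori}, arXiv:1003.2322.
\bibitem[T]{T} F. J. Tipler, \emph{Existence of closed timelike geodesics in Lorentz spaces}, Proc. Amer. Math. Soc. 76 (1979).
\bibitem[V1]{V1} C. Viterbo, \emph{Symplectic topology as the geometry of generating functions}, Math. Ann. 292 (1992).
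\bibitem[V2]{V2} C. Viterbo, \emph{Symplectic homogenization}, J. \'Ec. polytech. Math. 10 (2023).
\bibitem[V3]{V3} C. Viterbo, \emph{Inverse reduction inequalities for spectral numbers and applications}, preprint, 2022.
\bibitem[X]{X} J. Xue, \emph{Existence of noncontractible periodic orbits of Hamiltonian systems separating two Lagrangian tori on $T^*\T^n$ with application to non convex Hamiltonian systems}, J. Symplectic Geom. 15 (2017); arXiv:1408.5193.
\end{thebibliography}

\end{document}
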